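\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\disc}{\mathrm{disc}}

\begin{document}

\title[Rademacher chaos in $L_\infty$: an elementary proof]{An elementary proof
of the random unconditional convergence of Rademacher chaos in $L_\infty$ and of
sharp estimates for discrepancy of weighted hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46B09; Secondary 05C15, 05C35, 46E30}
\keywords{Rademacher chaos, multiple Rademacher system, random unconditional
convergence, discrepancy, edge-weighted hypergraph, cut-norm}

\begin{abstract}
Astashkin and Lykov showed that the Rademacher chaos and the multiple Rademacher
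system of any order are systems of random unconditional convergence in
$L_\infty$, and found the order of the discrepancy of every edge-weighted
homogeneous hypergraph. We give a short self-contained proof of these results.
The upper estimate is obtained by maximizing over one variable at a time, each
step being controlled by Parseval's identity. No decoupling, contraction
principle or Gaussian comparison is used. The constants in the upper estimate do
not grow with the order, and for the multiple system they are best possible.
\end{abstract}
\maketitle

\section{Introduction}\label{Intro}

Let $H=(V,E)$ be a finite hypergraph whose edges carry real weights $w(e)$. Its
discrepancy is the number
$$
\disc(H,w)=\min_{\theta:\,E\to\{-1,1\}}\ \max_{V'\subset V}
\Bigl|\sum_{e\in E,\,e\subset V'}\theta(e)w(e)\Bigr|.
$$
We call $H$ $d$-homogeneous if each edge has $d$ vertices. For the complete
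$d$-homogeneous hypergraph with $n$ vertices and unit weights, Erd\H{o}s and
Spencer \cite{ErSp} found that the discrepancy has order $n^{(d+1)/2}$.
Astashkin and Lykov \cite{AL} extended this to all $d$-homogeneous hypergraphs
and all weights: with constants depending only on $d$,
\begin{equation}\label{intro}
\disc(H,w)\asymp\sum_{v\in V}\Bigl(\sum_{e\in E:\,v\in e}w(e)^2\Bigr)^{1/2},
\end{equation}
and the same is true with the average over $\theta$ in place of the minimum.
They derived \eqref{intro} from analogous estimates for $L_\infty$-norms of sums
over the multiple Rademacher system and the Rademacher chaos. These estimates
show that both systems have the property of random unconditional convergence
(RUC) in $L_\infty$. For matrices, the case of entries $\pm1$ goes back to
Bennett \cite{Bennett}, and upper bounds for general entries appear in
\cite[Theorem~3]{GT} and \cite[Proposition~1.8]{APSS}.

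The proof in \cite{AL} begins with the multiple system of order $d$, for which
the upper estimate comes from repeated use of symmetrization and Talagrand's
contraction inequality, and the lower one from Bonami's inequality. A decoupling
theorem carries the result over to the chaos. A comparison of norms, which uses
decoupling again, then leads to the discrepancy. We know of no other proof for
general $d$.

Here we obtain all these results at once from one statement about the polynomial
$\sum_e w(e)\prod_{v\in e}x_v$ (Theorem~\ref{main}). The main point is the upper
estimate. Give the weights random signs, put all $x_v$ equal to $1$, and then
allow the variables, one after another, to take the value $-1$ as well. Changing
the sign of $x_v$ is the same as changing the random signs of the edges through
$v$. So each step replaces the current maximum by the larger of two
\emph{identically distributed} random variables. By Parseval's identity, this
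raises the mean by at most $(\sum_{e\ni v}w(e)^2)^{1/2}$, and summation over $v$
gives the right-hand side of \eqref{intro}. The lower estimate is proved
directly for the discrepancy, by evaluating the gradient of the polynomial at a
random point of $\{0,1\}^V$. Thus no passage between coupled and decoupled sums
is needed.

The ingredients have known sources. Changing signs along the edges through a
vertex is the move in the Gale--Berlekamp switching game (see
\cite[Chapter~2]{AlonSpencer}). The computation in Lemma~\ref{flip} is the usual
proof of the Poincar\'e (Efron--Stein) inequality on the cube
\cite[Chapter~2]{OD}. The identity $\Ex\max\{X,X'\}=\Ex X+\frac12\Ex|X-X'|$ for
identically distributed $X,X'$ underlies the argument of Dekking and Host
\cite{DH} on branching random walks. They bound fluctuations by the growth of
the mean, while we go in the opposite direction. Our lower estimate adapts to
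the cube $\{0,1\}^V$ an argument of Filmus, Hatami, Keller and Lifshitz
\cite[Section~3]{FHKL}, who bound the gradient by a Markov-type inequality and
combine this with hypercontractivity. The scheme itself descends from Littlewood
\cite{Litt}. What we believe to be new is the vertex-by-vertex proof of the
upper estimate, and the resulting direct route to the theorems of \cite{AL}.

Section~\ref{Prelim} fixes the notation and recalls, with its proof, a
Khintchine-type inequality. Section~\ref{Cube} contains the main argument. The
last two sections only translate Theorem~\ref{main} into the language of
Rademacher sums (Section~\ref{RUC}) and of discrepancy (Section~\ref{Disc}).
Results of \cite{AL} are numbered as in the first arXiv version; none of them is
used in our proofs.

\section{Preliminaries and auxiliary results}\label{Prelim}

We write $[n]=\{1,\dots,n\}$. The relation $F\asymp G$ means that each of $F,G$
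is at most the other multiplied by a constant depending only on $d$.

\subsection{A Khintchine-type inequality}

For a finite set $I$, the cube $\{-1,1\}^I$ carries the uniform probability, and
$\Ex$ is the expectation. The monomials $\chi_B(x)=\prod_{i\in B}x_i$,
$B\subset I$, form an orthonormal basis of the functions on the cube. A function
$f=\sum_B\hat f(B)\chi_B$ has degree at most $k$ if $\hat f(B)=0$ whenever
$|B|>k$. For $A\subset I$, the map $\tau_A$ changes the signs of the coordinates
indexed by $A$. It preserves the probability, and
$\chi_B\circ\tau_A=(-1)^{|A\cap B|}\chi_B$.

The next lemma is due to Bonami \cite{Bonami}. We include the standard proof
(see \cite[Section~9.1]{OD}).

\begin{lemma}\label{bonami}
If $Q:\{-1,1\}^n\to\mathbb{R}$ has degree at most $k$, then
$(\Ex Q^2)^{1/2}\le 3^k\,\Ex|Q|$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $\Ex Q^4\le 9^k(\Ex Q^2)^2$. This is clear for
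constant $Q$. Otherwise $Q=F+x_nG$, where $F$ and $G$ do not depend on $x_n$ and
have degrees at most $k$ and $k-1$. Put $a=\Ex F^2$ and $b=\Ex G^2$, so that
$\Ex Q^2=a+b$. By the Cauchy--Schwarz inequality and the induction hypothesis,
$$
\Ex Q^4=\Ex F^4+6\,\Ex F^2G^2+\Ex G^4
\le 9^ka^2+6\cdot 3^{2k-1}ab+9^{k-1}b^2\le 9^k(a+b)^2.
$$
H\"older's inequality now gives
$(\Ex Q^2)^3\le(\Ex|Q|)^2\,\Ex Q^4\le 9^k(\Ex|Q|)^2(\Ex Q^2)^2$.
\end{proof}

\subsection{Rademacher sums and random unconditional convergence}

Let $r_1,r_2,\dots$ be the Rademacher functions on $[0,1]$. The
\emph{multiple Rademacher system} and the \emph{Rademacher chaos} of order $d$
consist, respectively, of the functions
\begin{align*}
\mathbf{r}^{\otimes}_{j}(t_1,\dots,t_d)&=r_{j_1}(t_1)\cdots r_{j_d}(t_d),
&&j=(j_1,\dots,j_d)\in\mathbb{N}^d,\\
\mathbf{r}_{j}(t)&=r_{j_1}(t)\cdots r_{j_d}(t),&&j_1<\dots<j_d.
\end{align*}
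We put $\Delta_n^d=\{j\in[n]^d:\ j_1<\dots<j_d\}$. All we need to know about the
Rademacher functions is that $(r_1,\dots,r_n)$ is uniformly distributed on
$\{-1,1\}^n$.

Following \cite{BKPS}, a basic sequence $\{u_k\}$ in a Banach space is called a
\emph{RUC system} if, for some $C$ and all finitely supported real sequences
$(a_k)$,
$$
\Ex_\theta\Bigl\|\sum_k\theta_ka_ku_k\Bigr\|\le C\Bigl\|\sum_ka_ku_k\Bigr\|.
$$
Here and below, $\Ex_\theta$ is the average over all choices of signs.

\subsection{The polynomial of a weighted hypergraph}

For a hypergraph $H=(V,E)$ with weights $w$, define
$$
P_w(x)=\sum_{e\in E}w(e)\prod_{v\in e}x_v,\qquad x\in\mathbb{R}^V,
$$
$$
D(w)=\max_{x\in\{0,1\}^V}|P_w(x)|,\qquad N(w)=\max_{x\in\{-1,1\}^V}|P_w(x)|.
$$
Since $P_w$ is affine in each variable, its modulus attains its maximum over a
box at a vertex of the box. Hence
\begin{equation}\label{box}
D(w)=\max_{x\in[0,1]^V}|P_w(x)|\le\max_{x\in[-1,1]^V}|P_w(x)|=N(w).
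\end{equation}
Finally, let $E_v=\{e\in E:\ v\in e\}$ and
$$
\sigma_v=\Bigl(\sum_{e\in E_v}w(e)^2\Bigr)^{1/2},\qquad
S(w)=\sum_{v\in V}\sigma_v.
$$
For $\theta\in\{-1,1\}^E$, we write $\theta w$ for the weights $\theta(e)w(e)$.
Note that $S(\theta w)=S(w)$.

\section{Two-sided estimates for polynomials on the cube}\label{Cube}

\begin{theorem}\label{main}
Let $d\ge1$ and $c_d=6^{1-d}/(4d^2)$. For every $d$-homogeneous hypergraph and
all real weights $w$,
\begin{equation}\label{lower}
c_d\,S(w)\le D(w)\le N(w)
\end{equation}
and
\begin{equation}\label{upper}
\Ex_\theta\max_{x\in\{-1,1\}^V}P_{\theta w}(x)\le S(w),\qquad
\Ex_\theta N(\theta w)\le\Bigl(1+\frac1d\Bigr)S(w).
\end{equation}
\end{theorem}

We need one lemma for each direction.

\begin{lemma}\label{flip}
Suppose that $f:\{-1,1\}^E\to\mathbb{R}$ satisfies
\begin{equation}\label{lip}
|f-f\circ\tau_{\{e\}}|\le 2|w(e)|\quad\text{for all }e\in E.
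\end{equation}
Then, for every $A\subset E$,
$$
\Ex\max\{f,f\circ\tau_A\}\le\Ex f+\Bigl(\sum_{e\in A}w(e)^2\Bigr)^{1/2}.
$$
\end{lemma}

\begin{proof}
Put
$$
g_A=\tfrac12(f-f\circ\tau_A)=\sum_{B:\ |A\cap B|\text{ odd}}\hat f(B)\chi_B.
$$
Every set $B$ in this sum contains some $e\in A$. So, by Parseval's identity and
\eqref{lip},
$$
\Ex g_A^2\le\sum_{e\in A}\sum_{B\ni e}\hat f(B)^2
=\sum_{e\in A}\Ex g_{\{e\}}^2\le\sum_{e\in A}w(e)^2.
$$
As $\max\{f,f\circ\tau_A\}=\frac12(f+f\circ\tau_A)+|g_A|$, the mean of this
maximum equals $\Ex f+\Ex|g_A|\le\Ex f+(\Ex g_A^2)^{1/2}$.
\end{proof}

Every linear functional on a finite-dimensional normed space is bounded. Hence
there is a constant $K_d$ such that
\begin{equation}\label{markov}
|q'(0)|\le K_d\max_{0\le t\le1}|q(t)|
\end{equation}
for all real polynomials $q$ of degree at most $d$. Markov's inequality
\cite[Section~5.1]{BE} says that $K_d=2d^2$ will do. We take this value, which
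matters only for the explicit form of $c_d$.

\begin{lemma}\label{grad}
If $H$ is $d$-homogeneous, then $\sum_{v\in V}|\partial_vP_w(z)|\le 2K_dD(w)$
for every $z\in[0,1]^V$.
\end{lemma}

\begin{proof}
For $y\in[0,1]^V$, the polynomial $q(t)=P_w(z+t(y-z))$ has degree at most $d$,
and $|q|\le D(w)$ on $[0,1]$ by \eqref{box}. Thus \eqref{markov} gives
$$
\Bigl|\sum_{v\in V}(y_v-z_v)\,\partial_vP_w(z)\Bigr|\le K_dD(w).
$$
Take for $y$ first the indicator of the set $\{v:\ \partial_vP_w(z)\ge0\}$ and
then that of its complement. The difference of the two sums is
$\sum_v|\partial_vP_w(z)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Upper estimates.} Let $V=[n]$. For $0\le k\le n$ put
$$
f_k(\theta)=\max\bigl\{P_{\theta w}(x):\ x\in\{-1,1\}^n,\
x_{k+1}=\dots=x_n=1\bigr\}.
$$
Each $f_k$ satisfies \eqref{lip}, being a maximum of functions of the form
$\theta\mapsto\sum_e\pm w(e)\theta(e)$. Changing the sign of $x_k$ has the same
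effect on $P_{\theta w}(x)$ as replacing $\theta$ by $\tau_{E_k}\theta$.
Therefore
$$
f_k=\max\{f_{k-1},\,f_{k-1}\circ\tau_{E_k}\},
$$
and Lemma~\ref{flip} yields $\Ex f_k\le\Ex f_{k-1}+\sigma_k$. The function
$f_0(\theta)=\sum_e\theta(e)w(e)$ has mean zero, so $\Ex f_n\le S(w)$. This is
the first inequality in \eqref{upper}.

Next, $N(\theta w)=\max\{f_n(\theta),f_n(\tau_E\theta)\}$, so Lemma~\ref{flip}
with $A=E$ gives
\begin{equation}\label{general}
\Ex_\theta N(\theta w)\le S(w)+\|w\|_2,\qquad\text{where }
\|w\|_2=\Bigl(\sum_{e\in E}w(e)^2\Bigr)^{1/2}.
\end{equation}
Since $d\|w\|_2^2=\sum_v\sigma_v^2\le\|w\|_2\,S(w)$, the second inequality
follows.

\emph{Lower estimate.} For $x\in\{-1,1\}^V$ put $z_u=(1+x_u)/2$ and
$$
Q_v(x)=\partial_vP_w(z)
=2^{1-d}\sum_{e\in E_v}w(e)\prod_{u\in e\setminus\{v\}}(1+x_u).
$$
This function has degree at most $d-1$. For $e\in E_v$, its coefficient at
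$\chi_{e\setminus\{v\}}$ is $2^{1-d}w(e)$, because all edges have the same size.
Hence $(\Ex Q_v^2)^{1/2}\ge2^{1-d}\sigma_v$, and $\Ex|Q_v|\ge6^{1-d}\sigma_v$ by
Lemma~\ref{bonami}. Summing over $v$ and using Lemma~\ref{grad}, we get
$$
6^{1-d}S(w)\le\Ex\sum_{v\in V}|Q_v|\le2K_dD(w)=4d^2D(w).
$$
Together with \eqref{box}, this proves \eqref{lower}.
\end{proof}

Applying \eqref{lower} to each $\theta w$, we obtain the following.

\begin{cor}\label{chain}
Let $\Phi$ be either $D$ or $N$. For every $d$-homogeneous hypergraph and all
real weights $w$,
$$
c_d\,S(w)\le\min_\theta\Phi(\theta w)\le\Ex_\theta\Phi(\theta w)
\le\Bigl(1+\frac1d\Bigr)S(w).
$$
In particular, $\Ex_\theta\Phi(\theta w)\le2c_d^{-1}\Phi(w)$.
\end{cor}

\section{RUC-property of the multiple Rademacher system and the Rademacher chaos
in $L_\infty$}\label{RUC}

For a real array $a=(a_j)_{j\in[n]^d}$ and $k\in[d]$, put
$$
M_k(a)=\sum_{l=1}^n\Bigl(\sum_{j:\ j_k=l}a_j^2\Bigr)^{1/2}.
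$$
Arrays indexed by a subset of $[n]^d$, such as $\Delta_n^d$ or
$[n_1]\times\dots\times[n_d]$, are extended by zeros. As in \cite{AL}, the
cut-norm and its modification are
$$
\|a\|_{cut}=\max_{I_1,\dots,I_d\subset[n]}
\Bigl|\sum_{j\in I_1\times\dots\times I_d}a_j\Bigr|,\qquad
\|a\|^*_{cut}=\max_{I\subset[n]}\Bigl|\sum_{j\in\Delta_n^d\cap I^d}a_j\Bigr|.
$$

\begin{theorem}\label{mult}
For all $d,n\in\mathbb{N}$ and all real arrays $(a_j)_{j\in[n]^d}$,
$$
\Bigl\|\sum_{j\in[n]^d}a_j\mathbf{r}^\otimes_j\Bigr\|_{L_\infty([0,1]^d)}
\ge\|a\|_{cut}\ge c_d\sum_{k=1}^dM_k(a)
$$
and
\begin{equation}\label{multupper}
\Ex_\theta\Bigl\|\sum_{j\in[n]^d}\theta_ja_j\mathbf{r}^\otimes_j
\Bigr\|_{L_\infty([0,1]^d)}\le\sum_{k=1}^dM_k(a).
\end{equation}
\end{theorem}

\begin{proof}
Take $V=[d]\times[n]$ and, for each $j\in[n]^d$, the edge
$\{(1,j_1),\dots,(d,j_d)\}$ with weight $a_j$. Then $N(a)$ is the
$L_\infty$-norm of $\sum_ja_j\mathbf{r}^\otimes_j$, $D(a)=\|a\|_{cut}$, and
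$S(a)=\sum_kM_k(a)$. Changing the signs of all the variables $x_{(1,l)}$,
$l\in[n]$, changes the sign of $P_{\theta a}$, so
$N(\theta a)=\max_{x\in\{-1,1\}^V}P_{\theta a}(x)$. Now apply \eqref{lower} and
the first inequality in \eqref{upper}.
\end{proof}

\begin{remark}
Theorem~\ref{mult} contains \cite[Theorem~4]{AL}, where the upper bound is
$\sum_k2^{d-k}M_k(a)$. None of the coefficients $1$ in \eqref{multupper} can be
decreased. Indeed, fix $k$, and let $a_j=1$ if $j_i=1$ for all $i\ne k$, and
$a_j=0$ otherwise. Then the left-hand side of \eqref{multupper} equals
$n=M_k(a)$, while $M_i(a)=\sqrt n$ for $i\ne k$.
\end{remark}

\begin{theorem}\label{chaos}
For all $d\le n$ and all real arrays $(a_j)_{j\in\Delta_n^d}$,
$$
\Bigl\|\sum_{j\in\Delta_n^d}a_j\mathbf{r}_j\Bigr\|_{L_\infty[0,1]}
\ge\|a\|^*_{cut}\ge c_d\max_{k\in[d]}M_k(a)
$$
and
$$
\Ex_\theta\Bigl\|\sum_{j\in\Delta_n^d}\theta_ja_j\mathbf{r}_j
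\Bigr\|_{L_\infty[0,1]}\le\Bigl(1+\frac1d\Bigr)\sum_{k=1}^dM_k(a).
$$
\end{theorem}

\begin{proof}
Take $V=[n]$ and, for each $j\in\Delta_n^d$, the edge $\{j_1,\dots,j_d\}$ with
weight $a_j$. Then $N(a)$ is the $L_\infty$-norm of $\sum_ja_j\mathbf{r}_j$, and
$D(a)=\|a\|^*_{cut}$. The edges through a vertex $l$ split into the $d$ classes
$\{j:\ j_k=l\}$, $k\in[d]$. Hence
\begin{equation}\label{SM}
\max_{k\in[d]}M_k(a)\le S(a)\le\sum_{k=1}^dM_k(a),
\end{equation}
and Theorem~\ref{main} applies.
\end{proof}

For these two hypergraphs, Corollary~\ref{chain} takes the following form. It
covers Theorems~2 and~3 and Corollaries~2--8 of \cite{AL}.

\begin{cor}\label{ruc}
Let $\|a\|$ denote one of the norms
$\|\sum_ja_j\mathbf{r}^\otimes_j\|_{L_\infty}$ and $\|a\|_{cut}$ for arrays on
$[n]^d$, or one of the norms $\|\sum_ja_j\mathbf{r}_j\|_{L_\infty}$ and
$\|a\|^*_{cut}$ for arrays on $\Delta_n^d$. Then
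$$
\Ex_\theta\|(\theta_ja_j)\|\asymp\min_\theta\|(\theta_ja_j)\|
\asymp\max_{k\in[d]}M_k(a)
\qquad\text{and}\qquad
\Ex_\theta\|(\theta_ja_j)\|\le2c_d^{-1}\|a\|.
$$
In particular, the multiple Rademacher system and the Rademacher chaos of every
order have the RUC property in $L_\infty$.
\end{cor}

\begin{remark}
The definition of a RUC system also asks that the sequence be basic. This is
known for both systems (see \cite[Section~2.3]{AL}), and is quickly checked.
Order the chaos by $j_d$, then by $j_{d-1}$, and so on. A partial sum of $P_a$
has the form $F+x_mG'$. Here $F+x_mG$ is what remains of $P_a$ on setting
$x_u=0$ for $u>m$, the polynomials $F$ and $G$ do not involve $x_m$, and $G'$ is
a partial sum of the chaos $G$ of order $d-1$. By \eqref{box}, $|F|$ and $|G|$
are at most $N(a)$ on the cube. Induction on $d$ therefore bounds every partial
sum by $dN(a)$. The multiple system has the same joint distribution as a
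subsequence of the chaos (replace $r_l(t_k)$ by $r_{d(l-1)+k}(t)$), so it is
basic too.
\end{remark}

\section{Estimates for discrepancy of weighted graphs and hypergraphs}
\label{Disc}

If $z$ is the indicator of a set $V'\subset V$, then
$P_{\theta w}(z)=\sum_{e\subset V'}\theta(e)w(e)$. Thus
$\disc(H,w)=\min_\theta D(\theta w)$, and Corollary~\ref{chain} with $\Phi=D$ is
exactly the following statement (cf.\ \cite[Theorem~8]{AL}).

\begin{theorem}\label{hyper}
For every $d$-homogeneous hypergraph $H=(V,E)$ and all real weights $w$,
\begin{align*}
c_d\sum_{v\in V}\Bigl(\sum_{e\ni v}w(e)^2\Bigr)^{1/2}\le\disc(H,w)
&\le\Ex_\theta\max_{V'\subset V}
\Bigl|\sum_{e\in E,\,e\subset V'}\theta(e)w(e)\Bigr|\\
&\le\Bigl(1+\frac1d\Bigr)\sum_{v\in V}\Bigl(\sum_{e\ni v}w(e)^2\Bigr)^{1/2}.
\end{align*}
\end{theorem}

(a) {\bf Graphs.} For $d=2$ the constants are $1/96$ and $3/2$. For a complete
bipartite graph with weight matrix $a$ we have $S(a)=M_1(a)+M_2(a)$, and for a
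complete graph we have \eqref{SM}. This gives \cite[Theorems~5--7]{AL}.

(b) {\bf Complete hypergraphs with unit weights.} Here
$S(w)=n\binom{n-1}{d-1}^{1/2}\asymp n^{(d+1)/2}$ for $n\ge d$, and we recover
the Erd\H{o}s--Spencer estimates.

(c) {\bf Edges of different sizes.} The proof of \eqref{general} did not use
homogeneity. If all edges are nonempty, then $\|w\|_2\le S(w)$, so
$\disc(H,w)\le\Ex_\theta D(\theta w)\le2S(w)$ whatever their sizes. Suppose in
addition that the sizes are at most $d$, and let $w_k$ be the restriction of $w$
to the edges of size $k$. For $z\in\{0,1\}^V$, the polynomial
$t\mapsto P_w(tz)=\sum_{k=1}^dt^kP_{w_k}(z)$ is bounded in modulus by $D(w)$ on
$[0,1]$. As in \eqref{markov}, its coefficients are at most $K_d'D(w)$ in
modulus, where $K_d'$ depends only on $d$. Hence
$$
S(w)\le\sum_{k=1}^dS(w_k)\le\sum_{k=1}^dc_k^{-1}D(w_k)\le d\,c_d^{-1}K_d'\,D(w).
$$
Applying this to each $\theta w$, we see that \eqref{intro} holds for these
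hypergraphs as well.

\end{document}
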